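\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\varphi}
\newcommand{\wmaj}{\prec^{w}}

\allowdisplaybreaks

\begin{document}

\title[Products of averages of signed random variables]{Products of averages of signed random variables and log-convexity of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the majorization inequality of Gon\c{c}alves, Madrid and Ramos for products of block averages to exchangeable random variables that take both signs. Nonnegativity is replaced by a condition on conditional means, which for i.i.d.\ variables says only that $\E X_1\geq0$. The test functions are mixtures of truncated cubes, and the exponent $3$ is optimal. As a consequence, for $p>0$, the $p$-th moments of sample means form a log-convex sequence for all centered i.i.d.\ vectors in Hilbert space if and only if $p=2$ or $p\geq3$.
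\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Marshall and Proschan \cite{MP}, a weighted sum of exchangeable random variables decreases in convex order when its weights become more balanced; see \cite{MOA} for background. Gon\c{c}alves, Madrid and Ramos \cite{GMR} recently found a nonlinear counterpart: a product of averages over disjoint blocks decreases in convex order when the block sizes become more balanced. This settled a conjecture of Lamkin and Tkocz \cite{LT} on the log-convexity of moments of sample means.

Unlike the linear result, the theorem of \cite{GMR} requires nonnegative variables, and it is false without that hypothesis. For a random permutation of $(1,1,-1,-1)$, the product of averages over blocks of sizes $(3,1)$ is the constant $-1/3$, while for sizes $(2,2)$ it takes the values $0$ and $-1$. In particular, the theorem says nothing about centered random variables.

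We show that it is enough for the variables to be nonnegative on average, provided one takes positive parts and uses smoother test functions. We also allow the two families of blocks to have different total sizes. This yields signed and vector-valued versions of the Lamkin--Tkocz conjecture, each with its exact range of exponents.

\subsection{Main result}

Let $n\geq2$. For $a\in\Z_{>0}^n$ put $|a|=a_1+\dots+a_n$, and let $a^\uparrow$ be the increasing rearrangement of $a$. We write $a\wmaj b$ (weak supermajorization) if
\[
\sum_{i=1}^j a_i^\uparrow\geq\sum_{i=1}^j b_i^\uparrow,\qquad j=1,\dots,n.
\]
When $|a|=|b|$, this says that $b$ majorizes $a$. Given real random variables $X_1,\dots,X_m$ with $m\geq|a|$, set
\[
Y_a=\prod_{j=1}^n\bigg(\frac1{a_j}\sum_{i=A_{j-1}+1}^{A_j}X_i\bigg)_{\!+},
\]
where $A_j=a_1+\dots+a_j$, $A_0=0$ and $x_+=\max(x,0)$. In this notation, \cite[Theorem 1 and Corollary 2]{GMR} give
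\begin{equation}\label{eq:main}
\E\p(Y_a)\leq\E\p(Y_b)
\end{equation}
when the $X_i$ are exchangeable and nonnegative, $\p:[0,\infty)\to\R$ is convex, $|a|=|b|$ and $a\wmaj b$.

We call a square integrable exchangeable vector $(X_1,\dots,X_m)$ \emph{conditionally nonnegative} if, almost surely,
\begin{equation}\label{eq:cn}
\E[X_1\mid X_2,\dots,X_m]\geq0\qquad\text{and}\qquad\E[X_1X_2\mid X_3,\dots,X_m]\geq0.
\end{equation}
Besides nonnegative vectors, this covers i.i.d.\ variables with nonnegative mean and, more generally, independent variables with nonnegative means listed in uniformly random order. It also covers all exchangeable martingale difference sequences, for which both conditional expectations vanish.

Let $\F$ be the class of $\p\in C^2([0,\infty))$ such that $\p(0)=\p'(0)=\p''(0)=0$ and $\p''$ is nonnegative and convex. Equivalently,
\begin{equation}\label{eq:rep}
\p(x)=\int_{[0,\infty)}(x-t)_+^3\,d\omega(t)
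\end{equation}
for a locally finite measure $\omega\geq0$; here $6\omega$ is the second distributional derivative of $\p''$, extended by zero to $\R$. The power $x^p$ belongs to $\F$ exactly when $p\geq3$. The use of such classes in moment comparison is due to Eaton \cite{Eaton} and Pinelis (see \cite{Pinelis}).

\begin{theorem}\label{thm:main}
Let $a,b\in\Z_{>0}^n$ and $m\geq\max(|a|,|b|)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $a\wmaj b$.
\item[(ii)] Inequality \eqref{eq:main} holds for every $\p\in\F$ and every conditionally nonnegative exchangeable vector $(X_1,\dots,X_m)$ with $\E|X_1|^{3n}<\infty$.
\item[(iii)] Inequality \eqref{eq:main} holds for every convex $\p:[0,\infty)\to\R$ and every nonnegative exchangeable vector $(X_1,\dots,X_m)$ for which both sides are finite.
\item[(iv)] Inequality \eqref{eq:main} holds for $\p(x)=x^p$, every $p\geq3$, and all positive i.i.d.\ variables $X_1,\dots,X_m$ taking two values.
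\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (i)$\Rightarrow$(ii); statement (iii) is a short step from \cite{GMR}. Theorem \ref{thm:sharp} below shows that in (ii) one cannot lower the exponent in \eqref{eq:rep}, allow a negative mean, or replace the positive parts by absolute values.

The proof in \cite{GMR} uses an averaging matrix built from ratios such as $X_i/(X_i+X_j)$, which loses its positivity for signed data. We borrow from that proof the splitting of two blocks into four parts, an intermediate quadratic form, and the computation of its average. For $a=(2,2)$ and $b=(3,1)$ the form is
\[
(X_1+X_2)(X_3+X_4)-X_2X_4,
\]
and its average over permutations inside the two pairs is $\frac34(X_1+X_2)(X_3+X_4)$. In place of the matrix we use an inequality in four real variables, whose correction terms have nonnegative expectation under \eqref{eq:cn}. Convexity of $\p''$ enters through a mixed difference, as it does in the Cox--Kemperman inequality $\E|\xi+\eta|^p\geq\E|\xi|^p+\E|\eta|^p$ for independent centered variables and $p\geq3$; see \cite{CK,Ruzankin}.

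\subsection{Applications}

For an i.i.d.\ sequence $X_1,X_2,\dots$ write $\bar X_k=(X_1+\dots+X_k)/k$. A nonnegative sequence $(c_k)_{k\geq1}$ is log-convex if $c_k^2\leq c_{k-1}c_{k+1}$ for all $k\geq2$. Lamkin and Tkocz \cite{LT} conjectured that $(\E\bar X_k^p)_{k\geq1}$ is log-convex when $X_1\geq0$ and $p>1$, and verified the inequality for integer $p$ and $k\geq p^2$. Jiao and Li \cite{JL} treated Gamma laws and, for integer $p$, Poisson laws. Ouimet \cite{Ouimet} treated Bernoulli laws, and the full conjecture was proved in \cite{GMR}. All these results concern nonnegative variables. For $p\geq3$ only the sign of the mean matters.

\begin{corollary}\label{cor:plus}
Let $p\geq3$, and let $X_1,X_2,\dots$ be i.i.d.\ real random variables with $\E|X_1|^p<\infty$ and $\E X_1\geq0$. Put $\beta_k(p)=\E(\bar X_k)_+^p$. Then
\[
\prod_{j=1}^n\beta_{a_j}(p)\leq\prod_{j=1}^n\beta_{b_j}(p)\qquad\text{whenever }a\wmaj b.
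\]
In particular, $(\beta_k(p))_{k\geq1}$ is log-convex.
\end{corollary}

For a centered random vector this applies in every direction at once.

\begin{corollary}\label{cor:hilbert}
Let $p=2$ or $p\geq3$, and let $X_1,X_2,\dots$ be i.i.d.\ centered random vectors in a separable Hilbert space with $\E\|X_1\|^p<\infty$. Then $(\E\|\bar X_k\|^p)_{k\geq1}$ is log-convex.
\end{corollary}

With $\|X\|_p=(\E\|X\|^p)^{1/p}$, the first of these inequalities reads
\[
\|X_1+X_2\|_p^2\leq\tfrac43\,\|X_1\|_p\,\|X_1+X_2+X_3\|_p .
\]
For Rademacher variables (uniform random signs) it tends to an equality as $p\to\infty$.

Under symmetry, the positive parts and the conditions on $\p$ at the origin can be dropped. Let $\widetilde Y_a$ be defined like $Y_a$, but without positive parts.

\begin{corollary}\label{cor:sym}
Let $(X_1,\dots,X_m)$ be a bounded exchangeable vector whose law is invariant under changing the sign of any coordinate. If $a\wmaj b$ and $m\geq|a|$, then $\E\p(\widetilde Y_a)\leq\E\p(\widetilde Y_b)$ for every $\p\in C^2(\R)$ such that $\p''$ is nonnegative and convex.
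\end{corollary}

The next result shows that the restrictions above are needed.

\begin{theorem}\label{thm:sharp}
Write $\beta_k(p)=\E(\bar X_k)_+^p$.
\begin{enumerate}
\item[(a)] For every $0<p<3$ there are centered two-valued i.i.d.\ variables for which $(\beta_k(p))_{k\geq1}$ is not log-convex. If $p\neq2$, one can take Rademacher variables, and then $(\E|\bar X_k|^p)_{k\geq1}$ is not log-convex either.
\item[(b)] For every $p>0$ there are i.i.d.\ variables with values $\pm1$ and negative mean arbitrarily close to $0$ for which $(\beta_k(p))_{k\geq1}$ is not log-convex.
\item[(c)] There are a bounded exchangeable martingale difference sequence $(X_1,\dots,X_4)$ and a function $\p\in\F$ such that $\E\p(|\widetilde Y_{(2,2)}|)>\E\p(|\widetilde Y_{(3,1)}|)$.
\end{enumerate}
\end{theorem}

Thus Corollaries \ref{cor:plus} and \ref{cor:hilbert} hold for no other positive exponents. We have not been able to decide whether Corollary \ref{cor:hilbert} remains true for $p\geq3$ without centering. On the line, Corollary \ref{cor:plus} handles the part of $\E|\bar X_k|^p$ on the side of the mean, but by (b) the other part need not be log-convex by itself.

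\section{Proof of Theorem \ref{thm:main}}

We begin with the inequality in four variables. Fix $t\geq0$ and $\kappa>0$, and let $\p(x)=(x-t)_+^3$ for $x\in\R$. For real $u,v,f,g$ put $Z=\kappa(u+f)_+(v+g)_+$ and
\begin{align*}
L(u,v;f,g)&=\p(Z)+\p'(Z)\,(uv+vf+ug-Z),\\
R(u,v;f,g)&=\p\big(u_+(v+f+g)_+\big),\\
\Delta&=R(u,v;f,g)+R(v,u;f,g)-L(u,v;f,g)-L(v,u;f,g).
\end{align*}

\begin{lemma}\label{lem:four}
There are Borel functions $P$ and $Q$ and a constant $K$ with
\[
0\leq P(u,v,x)\leq K(|u|+|v|+|x|)^5,\qquad 0\leq Q(u,v)\leq K(|u|+|v|)^4,
\]
such that, for all real $u,v,f,g$,
\begin{equation}\label{eq:four}
\Delta\geq g\,P(u,v,f)+f\,P(u,v,g)+fg\,Q(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta$ is symmetric in $u$ and $v$, we may fix $u\leq v$, and we omit these two arguments from $P$ and $Q$. We shall use the identity $L(v,u;f,g)=L(u,v;g,f)$, the vanishing of $\p$ and $\p'$ on $(-\infty,0]$, and the tangent inequality
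\begin{equation}\label{eq:tangent}
\p(Z)+\p'(Z)(w-Z)\leq\p(w),\qquad w\in\R.
\end{equation}

Suppose first that $v\leq0$. Both $R$ terms vanish. If $Z=0$, then $L(u,v;f,g)=0$. If $Z>0$, then $0<u+f\leq f$ and $0<v+g\leq g$, so
\[
uv+vf+ug=(u+f)(v+g)-fg\leq0,
\]
and \eqref{eq:tangent} gives $L(u,v;f,g)\leq0$. The same applies to the other $L$ term. Hence \eqref{eq:four} holds with $P=Q=0$.

Now let $v>0$. Put $z=uv$, $\alpha=u_+$ and $H(r,s)=\p(z+rf+sg)$. Then
\begin{equation}\label{eq:R}
R(v,u;f,g)=H(v,v),\qquad R(u,v;f,g)=H(\alpha,\alpha),
\end{equation}
where for $u\leq0$ both sides of the second identity are zero. Define
\[
P_1(x)=(-u)_+\,\p'\big(\kappa v(u+x)_+\big)\geq0.
\]
We claim that
\begin{equation}\label{eq:L}
L(u,v;f,g)\leq H(v,\alpha)-gP_1(f),\qquad L(v,u;f,g)\leq H(\alpha,v)-fP_1(g).
\end{equation}
The second inequality is the first with $f$ and $g$ interchanged. If $u>0$, the first is \eqref{eq:tangent} with $w=uv+vf+ug$. If $u\leq0$, we take $w=uv+vf$ instead and get
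\[
L(u,v;f,g)\leq H(v,0)+ug\,\p'(Z).
\]
The quantity $\p'(Z)$ is a nondecreasing function of $g$. Comparing it with its value at $g=0$ gives $g\p'(Z)\geq g\p'(\kappa v(u+f)_+)$. Multiplying by $u\leq0$, we obtain $ug\p'(Z)\leq-gP_1(f)$, which proves \eqref{eq:L}.

By \eqref{eq:R} and \eqref{eq:L},
\begin{align*}
\Delta-gP_1(f)-fP_1(g)&\geq H(v,v)+H(\alpha,\alpha)-H(v,\alpha)-H(\alpha,v)\\
&=\int_\alpha^v\!\!\int_\alpha^v fg\,\p''(z+rf+sg)\,dr\,ds.
\end{align*}
Since $\p''$ is convex, its increments are monotone. Thus for $r,s\geq0$, whatever the signs of $f$ and $g$,
\[
fg\,\big[\p''(z+rf+sg)-\p''(z+rf)-\p''(z+sg)+\p''(z)\big]\geq0.
\]
The double integral is therefore at least $gP_2(f)+fP_2(g)+fgQ$, where
\[
P_2(x)=(v-\alpha)\int_\alpha^v x\big[\p''(z+rx)-\p''(z)\big]\,dr,\qquad Q=(v-\alpha)^2\p''(z).
\]
Both are nonnegative, because $\p''$ is nondecreasing and nonnegative. This proves \eqref{eq:four} with $P=P_1+P_2$. The upper bounds on $P$ and $Q$ hold because $\p'(x)\leq3x^2$, $\p''(x)\leq6|x|$ and $\p''$ is $6$-Lipschitz.
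\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent{\bf Sufficiency.} Assume (i). Then $|a|\geq|b|$. Let $b'$ be obtained by adding $|a|-|b|$ to a largest entry of $b$. This does not change the $n-1$ smallest entries, so $b'$ majorizes $a$. By Muirhead's lemma for integer vectors \cite[Section 5.D]{MOA}, we can pass from $b'$ to a rearrangement of $a$ by finitely many \emph{transfers}, each replacing two entries $(k,l)$ with $l\geq k+2$ by $(k+1,l-1)$. We pass from $b$ to $b'$ by \emph{enlargements}, each adding $1$ to one entry. By exchangeability, the law of $Y_c$ depends neither on the order of the entries of $c$ nor on which disjoint blocks of these sizes are used. So it suffices to show that neither move increases $\E\p(Y_c)$.

An average of $k+1$ numbers is the mean of the $k+1$ averages obtained by omitting one of them. For $\p\in\F$ and $C\geq0$, the function $x\mapsto\p(Cx_+)$ is convex on $\R$. Taking for $C$ the product of the factors from the other blocks, we see from Jensen's inequality and exchangeability that an enlargement does not increase $\E\p(Y_c)$.

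In the setting of (iii) we may condition on the order statistics, after which the vector is a uniformly random permutation of fixed nonnegative numbers. The same argument then handles enlargements for every convex $\p$, and the theorem of \cite{GMR} quoted in \eqref{eq:main} compares $a$ with $b'$. This proves (iii).

It remains to treat a transfer in the setting of (ii). By \eqref{eq:rep} and Tonelli's theorem we may take $\p(x)=(x-t)_+^3$ with $t\geq0$. Let $c'$ arise from $c$ by replacing $(k,l)$ with $(k+1,l-1)$. Split the union of the two blocks concerned into sets $I_1,I_2,I_3,I_4$ with
\[
|I_1|=|I_2|=k,\qquad|I_3|=1,\qquad|I_4|=l-k-1.
\]
Let $C\geq0$ be $1/(kl)$ times the product of the positive parts of the averages over the other $n-2$ blocks. Writing $X_I=\sum_{i\in I}X_i$, we apply Lemma \ref{lem:four} with
\[
(u,v,f,g)=\sqrt C\,(X_{I_1},X_{I_2},X_{I_3},X_{I_4}),\qquad\kappa=\frac{kl}{(k+1)(l-1)}.
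\]
Each $\sqrt C\,|X_i|$ is at most $(\sum_j|X_j|)^{n/2}$ and so has a finite sixth moment. Hence all the terms below are integrable.

The sets $I_1$ and $I_2\cup I_3\cup I_4$ have sizes $k$ and $l$, so
\begin{equation}\label{eq:ER}
\E R(u,v;f,g)=\E\p(Y_c).
\end{equation}
The sets $I_1\cup I_3$ and $I_2\cup I_4$ have sizes $k+1$ and $l-1$, so $Z$ has the law of $Y_{c'}$. Both $Z$ and $C$ are invariant under permutations of the variables inside each of these two sets. Averaging over such permutations gives
\[
\E[\p'(Z)fg]=\frac1{k+1}\cdot\frac{l-k-1}{l-1}\,\E[\p'(Z)(u+f)(v+g)],
\]
and the constant on the right equals $1-\kappa$. Since $uv+vf+ug=(u+f)(v+g)-fg$, it follows that
\[
\E[\p'(Z)(uv+vf+ug)]=\kappa\,\E[\p'(Z)(u+f)(v+g)]=\E[\p'(Z)Z].
\]
The last equality holds because $\p'(Z)=0$ unless $u+f$ and $v+g$ are both positive. Therefore
\begin{equation}\label{eq:EL}
\E L(u,v;f,g)=\E\p(Z)=\E\p(Y_{c'}).
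\end{equation}
As $|I_1|=|I_2|$, the vectors $(u,v,f,g)$ and $(v,u,f,g)$ have the same law. So \eqref{eq:ER}, \eqref{eq:EL} and Lemma \ref{lem:four} yield, with $I_3=\{i\}$,
\begin{align*}
2\big(\E\p(Y_c)-\E\p(Y_{c'})\big)=\E\Delta
&\geq\sum_{j\in I_4}\E\big[X_j\sqrt C\,P(u,v,f)\big]+\E\big[X_i\sqrt C\,P(u,v,g)\big]\\
&\quad+\sum_{j\in I_4}\E\big[X_iX_j\,C\,Q(u,v)\big].
\end{align*}
In each term, $X_j$, $X_i$ or $X_iX_j$ is multiplied by a nonnegative function of the remaining coordinates. By \eqref{eq:cn} and exchangeability, every term is nonnegative. This proves (ii).

\smallskip

\noindent{\bf Necessity.} Each of (ii) and (iii) contains (iv), so assume (iv). Fix $s,z>0$, let $B_1,B_2,\dots$ be independent Bernoulli variables with mean $e^{-z/s}$, and take $X_i=1+zB_i/p$. As $p\to\infty$,
\[
\E\bar X_k^p\longrightarrow\E e^{z\bar B_k}=\big(1+e^{-z/s}(e^{z/k}-1)\big)^k=:\gamma_k(z).
\]
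By independence, (iv) gives $\prod_j\gamma_{a_j}(z)\leq\prod_j\gamma_{b_j}(z)$. Since $z^{-1}\log\gamma_k(z)\to(1-k/s)_+$ as $z\to\infty$, we obtain $\sum_i(s-a_i)_+\leq\sum_i(s-b_i)_+$ for every $s>0$. Choosing $s=b_j^\uparrow$, we conclude that
\[
js-\sum_{i=1}^ja_i^\uparrow\leq\sum_{i=1}^n(s-a_i)_+\leq\sum_{i=1}^n(s-b_i)_+=js-\sum_{i=1}^jb_i^\uparrow,
\]
which is (i).
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:plus}]
For bounded variables, apply Theorem \ref{thm:main}(ii) with $\p(x)=x^p$ and use independence. In general, the variables $X_i\mathbf 1_{\{|X_i|\leq N\}}+\E[X_1\mathbf 1_{\{|X_1|>N\}}]$ are bounded and i.i.d., have mean $\E X_1$, and converge to $X_i$ in $L^p$ as $N\to\infty$. So the inequality passes to the limit. Log-convexity is the case $a=(k,k)$, $b=(k-1,k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
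For $p=2$ the sequence is $\E\|X_1\|^2/k$. Let $p\geq3$. By orthogonal projection and monotone convergence we may assume that the space is $\R^d$. If $\nu$ is the standard Gaussian measure on $\R^d$, then $\|x\|^p=c_p\int\langle\theta,x\rangle_+^p\,d\nu(\theta)$ for a constant $c_p>0$. Hence
\[
\E\|\bar X_k\|^p=c_p\int\E\langle\theta,\bar X_k\rangle_+^p\,d\nu(\theta).
\]
For every $\theta$ the variables $\langle\theta,X_i\rangle$ are centered, so the integrand is log-convex in $k$ by Corollary \ref{cor:plus}. By the Cauchy--Schwarz inequality, so is the integral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Both conditional expectations in \eqref{eq:cn} vanish. Since $\widetilde Y_a$ and $\widetilde Y_b$ are symmetric, we may replace $\p$ by its even part. Then $\p''$ is smallest at $0$, so
\[
\p(x)=\p(0)+\tfrac12\p''(0)x^2+\p_0(|x|)\qquad\text{with }\p_0\in\F.
\]
Changing the signs of whole blocks shows that $\E\p_0(|\widetilde Y_c|)=2^n\,\E\p_0(Y_c)$ for $c=a,b$, so Theorem \ref{thm:main} handles the last term. For the quadratic term, sign invariance and exchangeability give $\E\widetilde Y_c^2=\E[X_1^2\cdots X_n^2]/\prod_jc_j$. Finally, $\prod_ja_j\geq\prod_jb_j$, because enlargements and transfers increase the product of the entries.
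\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
For $d\in\{2,3\}$, let $S_k$ be the sum of $k$ independent copies of the centered variable $\xi$ that equals $d-1$ with probability $1/d$ and $-1$ otherwise. Then $S_k\equiv-k\pmod d$. By the de Moivre--Laplace local limit theorem, $\sqrt k\,\PP(S_k=x)$ is bounded uniformly in $k$ and $x$. For fixed $x$, it tends to a constant $c_d>0$, independent of $x$, as $k\to\infty$ along $k\equiv-x\pmod d$. Dominated convergence gives, for every $h\in\ell^1(\Z)$ and every residue $j$,
\begin{equation}\label{eq:llt}
\sqrt k\,\E h(S_k)\longrightarrow c_d\sum_{x\equiv j\ (\mathrm{mod}\ d)}h(x)\qquad\text{as }k\to\infty,\ k\equiv-j\ (\mathrm{mod}\ d).
\end{equation}

\smallskip

\noindent{\bf Part (a).} Let $M_k=\E(S_k)_+^p=k^p\beta_k(p)$. Since $\E S_k^4=O(k^2)$, we have $M_k=O(k^{p/2})$. For functions on $\Z$ put $D\psi(x)=\E\psi(x+\xi)-\psi(x)$, and let $h=D^2(x_+^p)$. If $(\beta_k(p))$ were log-convex, the AM--GM inequality would give
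\[
\E h(S_{k-1})=M_{k+1}-2M_k+M_{k-1}\geq2\big((1-k^{-2})^{p/2}-1\big)M_k.
\]
The right side is $O(k^{p/2-2})$, which is $o(k^{-1/2})$ because $p<3$. By \eqref{eq:llt}, it is thus enough to choose $d$ so that $h$ is summable and has a negative sum over some residue class modulo $d$.

If $p\neq2$, take $d=2$. Then $4h$ is the fourth central difference of $x_+^p$. It vanishes for $x\leq-2$ and is $O(x^{p-4})$ as $x\to\infty$, so $h\in\ell^1(\Z)$. For $0<|w|<1$,
\[
\sum_{x\in\Z}h(x)w^x=\frac{(1-w)^4}{4w^2}\sum_{j\geq1}j^pw^j.
\]
As $w\uparrow1$ the last series is $O((1-w)^{-p-1})$, so $\sum_xh(x)=0$. As $w\downarrow-1$ it tends to the classical Abel sum $(2^{p+1}-1)\zeta(-p)$, so
\[
\sum_{x\in\Z}(-1)^xh(x)=4(2^{p+1}-1)\zeta(-p).
\]
This is nonzero, since on the negative axis $\zeta$ vanishes only at the even integers. The sums of $h$ over the even and the odd integers are therefore nonzero and opposite, and one of them is negative. Here $\E|\bar X_k|^p=2\beta_k(p)$, which gives the claim about absolute moments.

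If $p=2$, take $d=3$. The function $D(x_+^2)$ equals $0$ for $x\leq-2$, $1/3$ at $x=-1$, $4/3$ at $x=0$, and $2$ for $x\geq1$. Hence $h$ is supported on $\{-3,\dots,1\}$, and its sum over the multiples of $3$ is $h(-3)+h(0)=\frac19-\frac49<0$.

\smallskip

\noindent{\bf Part (b).} For $0<r<1$ let $\PP(X_i=\pm1)=r^{\pm1}/(r+r^{-1})$. The mean is negative and tends to $0$ as $r\to1$. With $S_k$ as above for $d=2$,
\[
\beta_k(p)=k^{-p}\Big(\frac2{r+r^{-1}}\Big)^k\,\E\big[(S_k)_+^p\,r^{S_k}\big].
\]
Let $\Sigma_0$ and $\Sigma_1$ be the sums of $j^pr^j$ over the even and the odd positive integers. By \eqref{eq:llt}, the ratio $\beta_{k-1}(p)\beta_{k+1}(p)/\beta_k(p)^2$ tends to $(\Sigma_1/\Sigma_0)^2$ along even $k$ and to $(\Sigma_0/\Sigma_1)^2$ along odd $k$. Log-convexity therefore forces $\Sigma_0=\Sigma_1$. Since $\Sigma_0-\Sigma_1$ is a nonzero power series in $r$, this happens for at most countably many $r\in(0,1)$.

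\smallskip

\noindent{\bf Part (c).} Let $\eta_1,\dots,\eta_4$ be independent, equal to $1$ with probability $1/3$ and to $-1/2$ otherwise. Let $(X_1,\dots,X_4)$ list $\eta_1,\eta_2,-\eta_3,-\eta_4$ in an independent, uniformly random order. As the $\eta_i$ are centered, this is an exchangeable martingale difference sequence. With positive probability $|\widetilde Y_{(2,2)}|=1$. On the other hand, all the variables lie in $[-1,1]$, and any three of them include one that is at least $-1/2$ and one that is at most $1/2$. Hence $|\widetilde Y_{(3,1)}|\leq5/6$, and $\p(x)=(x-5/6)_+^3$ gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} D. C. Cox and J. H. B. Kemperman, \emph{Sharp bounds on the absolute moments of a sum of two i.i.d.\ random variables}, Ann. Probab. 11 (1983), 765--771.

\bibitem{Eaton} M. L. Eaton, \emph{A note on symmetric Bernoulli random variables}, Ann. Math. Statist. 41 (1970), 1223--1226.

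\bibitem{GMR} F. Gon\c{c}alves, J. Madrid and A. P. Ramos, \emph{Convex order, log-convexity and moments of averages of random variables}, arXiv:2608.00813 (2026).

\bibitem{JL} Y. Jiao and Y. Li, \emph{Log-convexity of moments of averages of i.i.d.\ Gamma and Poisson random variables}, Statist. Probab. Lett. 231 (2026), 110620.

\bibitem{LT} P. Lamkin and T. Tkocz, \emph{Log-concavity and log-convexity of moments of averages of i.i.d.\ random variables}, Canad. Math. Bull. 65 (2022), 271--278.

\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, New York, 2011.

\bibitem{MP} A. W. Marshall and F. Proschan, \emph{An inequality for convex functions involving majorization}, J. Math. Anal. Appl. 12 (1965), 87--90.

\bibitem{Ouimet} F. Ouimet, \emph{On a conjecture of Lamkin and Tkocz: Log-convexity of moments of Bernoulli sample means}, arXiv:2607.10545 (2026).

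\bibitem{Pinelis} I. Pinelis, \emph{Exact inequalities for sums of asymmetric random variables, with applications}, Probab. Theory Related Fields 139 (2007), 605--635.

\bibitem{Ruzankin} P. S. Ruzankin, \emph{On Cox--Kemperman moment inequalities for independent centered random variables}, arXiv:1401.1007 (2014).

\end{thebibliography}

\end{document}
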